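\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\Cs}{\mathfrak{C}}
\newcommand{\Zb}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}

\title{Simultaneous Conjugacy and Dynamics in Thompson's Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the simultaneous conjugacy problem for Thompson's groups $F$, $T$, and $V$ by a single method, which also applies to the Higman--Thompson groups and to topological full groups of irreducible shifts of finite type. The dynamics of a finitely generated subgroup confine the search for a conjugator to finitely many families with integer parameters, and each family can be tested using Presburger arithmetic. We also show that the centralizer of any finitely generated subgroup of $F$, $T$, or $V$ has type $F_\infty$, and we compute generators for it. The results for $F$ were known, but those for $T$ and $V$ appear to be new.
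\end{abstract}

\maketitle

\section{Introduction}

\newword{Thompson's group $V$} consists of the homeomorphisms of the Cantor set $\{0,1\}^{\mathbb{N}}$ that can be described by finitely many prefix replacements $u\omega\mapsto v\omega$. It has two well-known subgroups:
\begin{enumerate}
\item The group $F$ of elements that preserve the lexicographic order, and\smallskip
\item The group $T$ of elements that preserve the associated cyclic order.
\end{enumerate}
We refer to Cannon, Floyd and Parry~\cite{CFP} for the basic theory of these groups.

In this paper we solve the \newword{simultaneous conjugacy problem} in all three groups. That is, we give an algorithm which decides, for tuples $(f_1,\ldots,f_k)$ and $(g_1,\ldots,g_k)$ of any length, whether a single element $h$ satisfies $hf_ih^{-1}=g_i$ for every~$i$. The case $k=1$ was settled for $V$ by Higman~\cite{Hig} and for $F$ by Guba and Sapir~\cite{GS}, and Belk and Matucci~\cite{BM} used strand diagrams to settle it for $F$, $T$, and $V$ together. Later work includes a second solution for $T$ by Robertson~\cite{Rob}, the power conjugacy algorithm of Barker, Duncan and Robertson~\cite{BDR}, and Tarocchi's extension of the strand diagram method to symmetric diagram groups~\cite{Tar}. These algorithms all concern single elements, and the problem for tuples is harder: there are finitely presented groups in which the conjugacy problem is solvable but the simultaneous one is not~\cite{BH}. The closest result to ours is due to Kassabov and Matucci~\cite{KM}, who solved the simultaneous problem for $F$ and related groups of homeomorphisms of the interval. We know of no earlier solution for $T$ or~$V$.

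Our solution is based on dynamics. A finitely generated subgroup of $V$ divides the Cantor set into two clopen pieces. On the first it acts as a finite group. The second is covered by finitely many translates of cones, each of which is contracted into itself by some element of the subgroup. A conjugator can be put in a standard form on the first piece, and on each of the cones it is determined by a bounded amount of data together with one integer. This turns the problem into a question about equations in $V$ with unknown exponents. Such equations can be solved by a method of K\"onig, Lohrey and Zetzsche~\cite{KLZ}, because the co-word problem of $V$ is context-free, as was shown by Lehnert and Schweitzer~\cite{LS}.

The method describes all of the conjugators between two tuples. In particular, it shows that the centralizer of a finitely generated subgroup of $F$, $T$, or $V$ has type $F_\infty$, and it produces a finite generating set. Centralizers were previously described for $F$ in~\cite{KM}, for single elements of $T$ in~\cite{Mat,Rob}, for single elements of $V$ in~\cite{Bleak}, and for finite subgroups of $V$ in~\cite{MN,MMN}.

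\section{Cones and Templates}\label{sec:cones}

We first set up a language that covers Thompson's groups and their relatives. We then state our results and introduce the families of maps in which we will look for conjugators.

\subsection{Prefix Replacements for $F$, $T$, and $V$}

Let $\Lambda$ be a finite directed graph in which every vertex has at least two outgoing edges. We call the vertices \newword{colors}, and we fix a finite nonempty set of \newword{roots}, each labeled by a color. A \newword{word} $u$ is a root followed by a finite directed path starting at its label. The color of $u$ is the last vertex of the path, and its length $|u|$ is the number of edges. The infinite words form a Cantor set~$\Cs$, and those beginning with $u$ form the \newword{cone}~$[u]$. Our assumption on $\Lambda$ guarantees that $[v]\subseteq[u]$ if and only if $u$ is a prefix of~$v$.

If $u$ and $v$ are words of the same color, the map $u\omega\mapsto v\omega$ from $[u]$ to $[v]$ is a \newword{prefix replacement}. When a map $f$ agrees with it on~$[u]$, we say that $f(u)$ is \newword{defined} and write $f(u)=v$. In this case $f(uw)=vw$ for every path $w$ that can follow~$u$.

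\begin{definition}
An injective map defined on a clopen set is \newword{Thompson-like} if its domain can be partitioned into finitely many cones, on each of which the map is a prefix replacement. We let $V_\Lambda$ denote the group of Thompson-like bijections of~$\Cs$.
\end{definition}

We use the same term for maps between spaces built from the same graph with different roots. Thompson-like maps are specified by finite tables. From these we can compute compositions, inverses, and images of clopen sets, and we can decide whether two maps are equal and whether $f(u)$ is defined. For $f\in V_\Lambda$ we can also compute a number $D(f)$ such that $f(u)$ and $f^{-1}(u)$ are defined whenever $|u|\geq D(f)$.

If $\Lambda$ has one vertex with loops $0,\ldots,d-1$ and there are $r$ roots, then $V_\Lambda$ is the Higman--Thompson group $V_{d,r}$. Ordering the roots gives a lexicographic order on~$\Cs$. The elements preserving this order form the group $F_{d,r}$, and those preserving the cyclic order form the group $T_{d,r}$. Thompson's groups are the case $d=2$, $r=1$. Every point $x$ whose digits are eventually $d-1$ has an immediate successor $x^+$ in the cyclic order, and an element $h\in V_{d,r}$ lies in $T_{d,r}$ if and only if
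\begin{equation}\label{eq:successor}
h(x^+)=h(x)^+\quad\text{for all such }x.
\end{equation}
Indeed, this forces $h$ to send consecutive cones in its table to consecutive cones. An element of $T_{d,r}$ lies in $F_{d,r}$ if and only if it fixes the least point of~$\Cs$.

\begin{remark}
The groups $V_\Lambda$ include Matui's topological full groups of irreducible one-sided shifts of finite type~\cite{Matui}. For a strongly connected graph other than a cycle, we can successively contract each edge that is the only one leaving its initial vertex, and this does not change the group.
\end{remark}

\subsection{Conjugators and Templates}

From now on, $G$ denotes one of the groups $V_\Lambda$, $T_{d,r}$, or $F_{d,r}$. Given tuples $\mathbf{f}=(f_1,\ldots,f_k)$ and $\mathbf{g}=(g_1,\ldots,g_k)$ in~$G$, a \newword{conjugator} is an element $h\in G$ such that $hf_ih^{-1}=g_i$ for all~$i$. Our first result will be proved in Section~\ref{sec:solving}.

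\begin{theorem}\label{thm:conjugacy}
There is an algorithm which takes as input one of the groups $G=V_\Lambda$, $T_{d,r}$, or $F_{d,r}$, together with two finite tuples in $G$ of the same length, decides whether they have a conjugator, and finds one if they do. In particular, the simultaneous conjugacy problem is solvable in $F$, $T$, and~$V$.
\end{theorem}

We make no claim about the running time. Note that the theorem cannot be extended to the Brin--Thompson groups $nV$ with $n\geq 2$, where Salo~\cite{Salo} has shown that even the ordinary conjugacy problem is unsolvable.

If $h$ is one conjugator, then the set of all conjugators is the coset $h\,C_G(H)$, where $H=\langle f_1,\ldots,f_k\rangle$. The next result, proved in Section~\ref{sec:centralizers}, therefore completes the description of the solutions in Thompson's groups.

\begin{theorem}\label{thm:centralizers}
Let $G$ be $F$, $T$, or $V$, and let $H$ be a finitely generated subgroup of~$G$. Then $C_G(H)$ has type $F_\infty$, and a finite generating set for $C_G(H)$ can be computed from one for~$H$.
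\end{theorem}

Both proofs use the following families of maps.

\begin{definition}
A \newword{template} consists of a partition of $\Cs$ into clopen sets $U_0,\ldots,U_m$ (where $U_0$ may be empty), Thompson-like maps $c_j\colon U_j\to\Cs$, and elements $t_1,\ldots,t_m\in G$. For $n=(n_1,\ldots,n_m)\in\Zb^m$, the template defines a map $h_n\colon\Cs\to\Cs$ by
\[
h_n(x)=t_j^{n_j}\bigl(c_j(x)\bigr)\qquad\text{for }x\in U_j,
\]
where by convention $t_0=1$ and $n_0=0$. We call $n$ a \newword{solution} of the template if $h_n$ is a conjugator from $\mathbf{f}$ to~$\mathbf{g}$.
\end{definition}

The map $h_n$ need not be injective or surjective, so being a solution includes the requirement that $h_n$ belongs to~$G$.

It is convenient to regard $\mathbf{f}$ and $\mathbf{g}$ as two actions on $\Cs$ of the free group $\Gamma$ of rank~$k$. We write $f_\gamma$ and $g_\gamma$ for the elements of $G$ corresponding to $\gamma\in\Gamma$, and we call a map $h$ \newword{equivariant} if $hf_\gamma=g_\gamma h$ for all~$\gamma$.

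\section{Dynamics of Finitely Generated Subgroups}\label{sec:dynamics}

In this section we divide $\Cs$ into two parts according to the behavior of the group $H=\langle f_1,\ldots,f_k\rangle$, and we show that a conjugator has very little freedom on one of them.

\subsection{Periodic and Attracting Words}

\begin{definition}
A word $u$ is \newword{periodic} if $f(u)$ is defined for every $f\in H$ and takes only finitely many values. A word $a$ is \newword{attracting} if $f(a)=aw$ for some $f\in H$ and some nonempty path~$w$. We let $A$ be the union of the cones of all periodic words, and $B$ the union of the sets $f([a])$ with $f\in H$ and $a$ attracting.
\end{definition}

For example, let $H$ be generated by the element $f\in F$ with $f(00)=0$, $f(01)=10$, and $f(1)=11$. The word $1$ is attracting, and so is $0$, since $f^{-1}(0)=00$. Thus $B=\Cs$ in this case.

For cyclic groups, the next proposition is familiar from the theory of revealing pairs~\cite{Brin,Bleak}. Hurtado and Militon~\cite{HM} studied the interplay between periodic and contracting behavior for finitely generated subgroups of~$V$, and the equivalence relation in our proof is akin to the core of a subgroup of $F$ used by Golan and Sapir~\cite{GoS}.

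\begin{proposition}\label{prop:dichotomy}
The sets $A$ and $B$ are clopen and $H$-invariant, and $\Cs$ is their disjoint union.
\end{proposition}

\begin{proof}
Both sets are open and invariant. If they intersect, then some attracting word $a$ has a periodic extension~$ay$. This is impossible, since $f(a)=aw$ implies that the words $f^n(ay)=aw^ny$ are all different for $n\geq0$. It remains to prove that $A\cup B=\Cs$.

Call words $u$ and $v$ equivalent if $f(u)=v$ for some $f\in H$, and let $D=\max_i D(f_i)$. We say that a word is \newword{shallow} if it is equivalent to a word of length at most~$D$, and \newword{deep} otherwise. If $u$ is deep, then induction on the length of $f$ in the generators shows that $f(u)$ is defined for every $f\in H$. The words equivalent to an extension $uy$ are then the words $f(u)y$, so $uy$ is also deep. Hence every prefix of a shallow word is shallow.

Let $N$ be the number of words of length at most~$D$. There are at most $N$ classes of shallow words, so a shallow word of length at least $N$ has two distinct equivalent prefixes. The shorter of these is attracting.

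Now let $x\in\Cs$. If all prefixes of $x$ are shallow, then $x$ has an attracting prefix, so $x\in B$. Otherwise, let $u$ be the shortest deep prefix of~$x$. Since $|u|>D$, we can write $u=u'e$ with $e$ an edge and $u'$ shallow. If the class of $u$ is finite, then $u$ is periodic and $x\in A$. If it is infinite, choose $f\in H$ such that $v=f(u)$ has length greater than~$N$, and write $v=v'e'$ with $e'$ an edge. Were $v'$ deep, $f^{-1}(v')$ would be defined and we would have $u=f^{-1}(v')e'$, making $u'$ equivalent to~$v'$. So $v'$ is shallow, and it therefore has an attracting prefix. This is a prefix of $f(x)$, and hence $x\in B$.
\end{proof}

\begin{proposition}\label{prop:compute}
The following can be computed from\/ $\mathbf{f}$:
\begin{enumerate}
\item A finite set $P$ of words, permuted by~$H$, whose cones partition~$A$.\smallskip
\item A partition of $B$ into nonempty clopen sets $U_1,\ldots,U_m$, together with elements $\gamma_j,\delta_j\in\Gamma$, words~$a_j$, and nonempty paths $w_j$ such that
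\[
f_{\delta_j}(U_j)\subseteq[a_j]\qquad\text{and}\qquad f_{\gamma_j}(a_j)=a_jw_j.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate all pairs consisting of a finite set $Q$ of words permuted by $f_1,\ldots,f_k$ and a finite list of quadruples $(\gamma_j,\delta_j,a_j,w_j)$ with $f_{\gamma_j}(a_j)=a_jw_j$ and $w_j$ nonempty. Stop when the cones of $Q$ and the sets $f_{\delta_j}^{-1}([a_j])$ together cover~$\Cs$. This must happen, by Proposition~\ref{prop:dichotomy} and compactness. The former sets lie in $A$ and the latter lie in~$B$, so their unions are exactly $A$ and~$B$.

Let $P$ be the set of words in $Q$ with no proper prefix in~$Q$. It is permuted by~$H$, because $H$ preserves inclusions among the cones of~$Q$. To obtain the $U_j$, remove from each set $f_{\delta_j}^{-1}([a_j])$ the preceding ones, and discard any that become empty.
\end{proof}

We keep this notation for the rest of the paper, and we put $\beta_j=\delta_j^{-1}\gamma_j\delta_j$. For $n\geq 0$ we have $f_{\beta_j}^n(U_j)\subseteq f_{\delta_j}^{-1}([a_jw_j^n])$, so these sets shrink to a point as $n\to\infty$.

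\subsection{The Shape of a Conjugator}

Let $A'$, $B'$, and $P'$ be the objects associated in the same way with~$\mathbf{g}$.

\begin{lemma}\label{lem:parts}
Every conjugator $h$ maps $A$ onto $A'$ and $B$ onto~$B'$.
\end{lemma}

\begin{proof}
Let $u$ be periodic for~$\mathbf{f}$. There are finitely many words $f_\gamma(u)$, so if the path $y$ is long enough then $h(f_\gamma(u)y)$ is defined for all~$\gamma$. This word equals $g_\gamma(h(uy))$, so $h(uy)$ is periodic for~$\mathbf{g}$. Thus $h(A)\subseteq A'$, and the same argument applies to~$h^{-1}$.
\end{proof}

The next lemma is a symbolic counterpart of the principle, central to~\cite{KM}, that a conjugator is determined by its germ at an attracting fixed point.

\begin{lemma}\label{lem:rigid}
Let $f,h\in V_\Lambda$, let $g=hfh^{-1}$, and suppose that $f(a)=aw$ with $w$ nonempty. Then there are an integer $n$ and a word $v$ of the same color as~$a$, with $|v|<D(g)$, such that
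\[
h(a\omega)=g^n(v\omega)\qquad\text{for all }a\omega\in[a].
\]
\end{lemma}

\begin{proof}
Choose $\ell\geq0$ so large that $b=h(aw^\ell)$ is defined. Then $g(b)=h(aw^{\ell+1})=bw$. Let $v$ be the shortest word such that $g(v)=vw$ and $b=vw^s$ for some $s\geq0$.

If $|v|\geq D(g)$, then $v_1=g^{-1}(v)$ is defined, and $v_1w=g^{-1}(vw)=v$. Thus $g(v_1)=v_1w$ and $b=v_1w^{s+1}$, contrary to the choice of~$v$. Hence $|v|<D(g)$. Finally, $g^s(v)=b$, so
\[
h(a\omega)=g^{-\ell}hf^{\ell}(a\omega)=g^{-\ell}h(aw^\ell\omega)=g^{-\ell}(b\omega)=g^{s-\ell}(v\omega).\qedhere
\]
\end{proof}

\section{Solving the Simultaneous Conjugacy Problem}\label{sec:solving}

Recall that a \newword{Presburger formula} is a first-order formula about the structure $(\Zb,0,1,+,<)$, and that the truth of a Presburger sentence can be decided algorithmically. We will prove the following more precise form of Theorem~\ref{thm:conjugacy}.

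\begin{theorem}\label{thm:main}
Given $G$, $\mathbf{f}$, and\/ $\mathbf{g}$, one can compute a finite list of templates, and a Presburger formula defining the set of solutions of each, with the following properties:
\begin{enumerate}
\item Each template has partition $A,U_1,\ldots,U_m$, and has $t_j=g_{\beta_j}$ for $1\leq j\leq m$.\smallskip
\item Every conjugator agrees on $B$ with $h_n$ for some solution $n$ of one of the templates.
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{thm:conjugacy}. Indeed, a conjugator exists if and only if one of the formulas is satisfiable, and in that case we can find a solution by enumeration.

The proof rests on two propositions. The first normalizes a conjugator on~$A$, and the second finds the solutions of a template.

\subsection{The Periodic Part}

The first case below extends the known classification of finite subgroups up to conjugacy (see~\cite{Hig,MN}). The idea of comparing periodic parts in a commutative monoid appears, for single elements, in~\cite{Tar}.

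\begin{proposition}\label{prop:periodic}
One can compute a finite set $\Theta$ of Thompson-like bijections $A\to A'$ with the following property. For every conjugator $h$ there is a $\theta\in\Theta$ such that the map equal to $\theta$ on $A$ and to $h$ on $B$ is also a conjugator.
\end{proposition}

\begin{proof}
All words in an orbit $O\subseteq P$ have the same color. To \newword{subdivide} $O$ is to replace it by the sets $Oe$, where $e$ ranges over the edges leaving this color. Each $Oe$ is again an orbit, isomorphic to $O$ as a $\Gamma$-set. A subdivision of $P$ is the result of finitely many such steps.

We claim that any equivariant Thompson-like bijection $\theta\colon A\to A'$ carries some subdivision of $P$ onto a subdivision of~$P'$. Let $P_1$ consist of all extensions of the words of $P$ by paths of length~$\ell$. For large $\ell$, the word $\theta(u)$ is defined for each $u\in P_1$ and has a prefix in~$P'$. Then $Q=\theta(P_1)$ is permuted by $\Gamma$, and its cones refine the partition given by~$P'$. If some word of $P'$ is not in~$Q$, then no word of its orbit is in~$Q$, so $Q$ still refines $P'$ after we subdivide that orbit. Repeating this step eventually turns $P'$ into~$Q$, which proves the claim.

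\smallskip
\emph{Case 1: $G=V_\Lambda$.} By Lemma~\ref{lem:parts}, any equivariant Thompson-like bijection $A\to A'$ can be substituted for the restriction of~$h$. It is therefore enough to decide whether one exists. If it does, we find one by enumeration and let it be the only member of $\Theta$. If not, we take $\Theta=\emptyset$.

Let $M$ be the commutative monoid generated by the colors, with one relation for each color, equating it with the sum of the terminal vertices of its outgoing edges. For a finite transitive $\Gamma$-set~$X$, let $s_X$ be the formal sum of the colors of the orbits in $P$ isomorphic to~$X$, with one term for each orbit. Define $s'_X$ similarly from~$P'$. Subdividing an orbit does not change the value of $s_X$ in~$M$. By the claim, the existence of a bijection thus implies that $s_X=s'_X$ in $M$ for every~$X$.

Conversely, for a formal sum $s$ of colors, let $\Cs_s$ be the space of infinite words with one root for each term of~$s$. Prefix replacements identify $A$ with the disjoint union of the spaces $X\times\Cs_{s_X}$, where $\Gamma$ acts on the first factor only, and likewise for~$A'$. Applying a defining relation to $s$ changes $\Cs_s$ by a Thompson-like bijection. So if $s_X=s'_X$ in $M$ for every~$X$, we obtain Thompson-like bijections $\Cs_{s_X}\to\Cs_{s'_X}$, and hence an equivariant one $A\to A'$.

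Only finitely many $X$ occur, and the word problem for finitely presented commutative monoids is uniformly solvable~\cite{MM}. Hence this criterion can be checked.

\smallskip
\emph{Case 2: $G=F_{d,r}$, or $G=T_{d,r}$ and neither $A$ nor $A'$ equals~$\Cs$.} An \newword{arc} of $A$ is a maximal interval contained in~$A$, taken in the linear order for $F_{d,r}$ and in the cyclic order for~$T_{d,r}$. Each arc is linearly ordered and is a union of consecutive cones of~$P$. The group $\Gamma$ permutes the arcs. If $f_\gamma$ preserves an arc, then it permutes the words of $P$ in that arc in an order-preserving way, so it is the identity on the arc. The same remarks apply to~$A'$.

Any two partitions of an arc into cones have the same size modulo $d-1$, and splitting a cone increases the size by $d-1$. Thus arcs $I\subseteq A$ and $I'\subseteq A'$ admit an order-preserving Thompson-like bijection if and only if these sizes are congruent. Compute such a bijection $\theta_{I,I'}$ whenever there is one.

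Fix representatives for the orbits of arcs of~$A$. Let $\pi$ be an equivariant bijection from the arcs of $A$ to the arcs of $A'$ such that every $\theta_{I,\pi(I)}$ exists. For each representative $I$ and each $\gamma\in\Gamma$, put
\[
\theta_\pi=g_\gamma\,\theta_{I,\pi(I)}\,f_\gamma^{-1}\qquad\text{on }f_\gamma(I).
\]
This is well defined and equivariant, since $I$ and $\pi(I)$ have the same stabilizer in $\Gamma$, which acts trivially on both. Let $\Theta$ be the finite set of all the maps~$\theta_\pi$.

A conjugator $h$ induces such a bijection~$\pi$. Let $h'$ be the equivariant map equal to $\theta_\pi$ on $A$ and to $h$ on~$B$. Then $h^{-1}h'$ fixes $B$ pointwise and maps each arc of $A$ onto itself preserving the order. Hence $h^{-1}h'\in G$, and $h'$ is a conjugator.

\smallskip
\emph{Case 3: $G=T_{d,r}$ and at least one of $A,A'$ equals~$\Cs$.} Unless both do, there is no conjugator and we take $\Theta=\emptyset$. If both do, then $f_i$ rotates the cyclically ordered set $P$ through some fraction $\rho_i\in\mathbb{Q}/\Zb$ of a full turn. The group $H$ is isomorphic to $\langle\rho_1,\ldots,\rho_k\rangle$ and acts freely on~$P$. Let $p$ be the number of orbits, and define $\rho'_i$ and $p'$ similarly from~$P'$. Subdividing an orbit leaves each $\rho_i$ unchanged and increases $p$ by $d-1$. By the claim, a conjugator can exist only if $\rho_i=\rho_i'$ for all $i$ and $p\equiv p'\pmod{d-1}$. If these conditions fail, take $\Theta=\emptyset$. If they hold, subdivide until $p=p'$. Then $|P|=|P'|$, and any bijection $P\to P'$ preserving the cyclic order defines a conjugator, which we take as the only member of~$\Theta$.
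\end{proof}

\subsection{Solving a Template}

An \newword{exponential expression} $E(n)$ in Thompson's group $V$ is a finite product in which each factor is either a fixed element of $V$ or a power $t^{n_j}$ of a fixed element, with a variable exponent $n_j\in\Zb$. A variable may occur several times. We need the following known result.

\begin{theorem}[{\cite{LS} and \cite[Section 8]{KLZ}}]\label{thm:exponent}
Given an exponential expression $E(n)$ in~$V$, one can compute a Presburger formula defining the set $\{n : E(n)=1\}$.
\end{theorem}

For the reader's convenience, we recall the reason. By~\cite{LS}, the words in a finite generating set of $V$ that represent nontrivial elements form a context-free language. Consider first an expression $b_0t_1^{n_1}b_1\cdots t_s^{n_s}b_s$ whose variables are distinct and nonnegative, and treat the $b_i$ and $t_i$ as distinct letters. The strings of this form with nontrivial value form a context-free language, since they are obtained by taking an inverse homomorphic image and intersecting with a regular language. Parikh's theorem~\cite{Par} then gives a Presburger formula for their exponent vectors, and we negate it. All of these steps are effective. Negative exponents are handled by separating cases, and repeated variables by adding equalities.

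Several geometric conditions can be expressed through such equations.

\begin{lemma}\label{lem:geometric}
Let $E(n)$ be an exponential expression in~$V$, let $U,W\subseteq\{0,1\}^{\mathbb{N}}$ be clopen, and let $x,y\in\{0,1\}^{\mathbb{N}}$ be eventually periodic sequences. Then one can compute Presburger formulas for the conditions
\[
E(n)(U)\cap W=\emptyset\qquad\text{and}\qquad E(n)(x)=y.
\]
\end{lemma}

\begin{proof}
We may assume that $U$ and $W$ are nonempty. Let $V(U)$ be the group of elements of $V$ that are the identity outside~$U$. Any two nonempty clopen subsets of $\{0,1\}^{\mathbb{N}}$ are related by a Thompson-like bijection, so $V(U)$ is a copy of~$V$ and we can compute a finite generating set for it. As $V$ is nonabelian, two such subgroups commute if and only if the corresponding clopen sets are disjoint. Since $E(n)V(U)E(n)^{-1}=V\bigl(E(n)(U)\bigr)$, the first condition holds if and only if
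\[
\bigl[E(n)\,b\,E(n)^{-1},\,b'\bigr]=1
\]
for all generators $b$ of $V(U)$ and $b'$ of~$V(W)$. Theorem~\ref{thm:exponent} applies to each of these equations.

For the second condition, write $x=uwww\cdots$ and $y=u'w'w'w'\cdots$ with $u,w,u',w'$ nonempty, and choose $s,t\in V$ with $s(u)=uw$ and $t(u')=u'w'$. The cones $s^\ell([u])$ and $t^\ell([u'])$ shrink to $x$ and $y$ as $\ell\to\infty$. Therefore $E(n)(x)=y$ if and only if
\[
\bigl(t^{-\ell}E(n)s^{\ell}\bigr)([u])\cap[u']\neq\emptyset\qquad\text{for all }\ell\geq0.
\]
By the first part, this is a Presburger condition.
\end{proof}

\begin{proposition}\label{prop:template}
Given $G$, $\mathbf{f}$, $\mathbf{g}$, and any template, one can compute a Presburger formula defining the set of solutions.
\end{proposition}

\begin{proof}
Let $\Cs^{(1)}$ and $\Cs^{(2)}$ be two disjoint copies of~$\Cs$. Their union is the space of infinite words for a doubled set of roots. Encode these roots by a complete binary prefix code, and do the same for the edges leaving each vertex of~$\Lambda$. This gives a homeomorphism from $\Cs^{(1)}\sqcup\Cs^{(2)}$ to $\{0,1\}^{\mathbb{N}}$ which takes prefix replacements to prefix replacements, and eventually periodic points to eventually periodic points. We may thus regard every Thompson-like bijection of $\Cs^{(1)}\sqcup\Cs^{(2)}$ as an element of~$V$. We write $x^{(i)}$ for the copy of $x$ in~$\Cs^{(i)}$, and $g^{(i)}$ for the element that acts as $g$ on $\Cs^{(i)}$ and trivially on the other copy.

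Let $\sigma_j\in V$ exchange $x^{(1)}$ with $c_j(x)^{(2)}$ for each $x\in U_j$, and fix all other points. Consider the exponential expressions
\[
\sigma_j(n)=\bigl(t_j^{(2)}\bigr)^{n_j}\,\sigma_j\,\bigl(t_j^{(2)}\bigr)^{-n_j}
\qquad\text{and}\qquad
\sigma(n)=\sigma_0(n)\,\sigma_1(n)\cdots\sigma_m(n).
\]
Note that $\sigma_j(n)$ exchanges $x^{(1)}$ with $h_n(x)^{(2)}$ for each $x\in U_j$, and fixes all other points. We now list conditions on~$n$, assuming at each step that the earlier ones hold.
\begin{enumerate}
\item The map $h_n$ is injective if and only if $t_i^{-n_i}t_j^{n_j}\bigl(c_j(U_j)\bigr)$ is disjoint from $c_i(U_i)$ whenever $i\neq j$.\smallskip
\item The elements $\sigma_j(n)$ now have disjoint supports. Hence $\sigma(n)$ exchanges $x^{(1)}$ with $h_n(x)^{(2)}$ for every $x\in\Cs$, and fixes the rest of~$\Cs^{(2)}$. So $h_n$ is surjective if and only if $\sigma(n)\bigl(\Cs^{(2)}\bigr)$ is disjoint from~$\Cs^{(2)}$.\smallskip
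\item Now $h_n\in V_\Lambda$, and it is equivariant if and only if $\sigma(n)f_i^{(1)}\sigma(n)^{-1}=g_i^{(2)}$ for $1\leq i\leq k$.\smallskip
\item If $G$ is $T_{d,r}$ or $F_{d,r}$, we must also require~\eqref{eq:successor}. Partition each $U_j$ into cones on which $c_j$ is a prefix replacement. Since $t_j\in T_{d,r}$, the equation $h_n(x^+)=h_n(x)^+$ holds automatically unless $x$ is the last point of one of these cones. For each of the finitely many remaining points~$x$, with $x\in U_i$ and $x^+\in U_j$ say, it reads
\[
t_j^{n_j}\bigl(c_j(x^+)\bigr)=t_i^{n_i}\bigl(c_i(x)^+\bigr).
\]
\item If $G$ is $F_{d,r}$, we must finally require that $t_j^{n_j}(c_j(o))=o$, where $o$ is the least point of $\Cs$ and $o\in U_j$.
\end{enumerate}
Condition (3) is covered by Theorem~\ref{thm:exponent}. The others are covered by Lemma~\ref{lem:geometric}, after transferring (1), (4), and (5) to~$\Cs^{(2)}$. The conjunction of the resulting formulas defines the set of solutions.
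\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the data of Proposition~\ref{prop:compute} for both tuples, and the set $\Theta$ of Proposition~\ref{prop:periodic}. Choose $\theta\in\Theta$, and for $1\leq j\leq m$ choose a word $v_j$ of the same color as $a_j$ with $|v_j|<D(g_{\gamma_j})$. Let $\lambda_j\colon[a_j]\to[v_j]$ be the prefix replacement. These choices define a template with $U_0=A$, $c_0=\theta$, and
\[
t_j=g_{\beta_j},\qquad c_j=g_{\delta_j}^{-1}\,\lambda_j\,f_{\delta_j}\big|_{U_j}\qquad(1\leq j\leq m).
\]
There are finitely many choices, and Proposition~\ref{prop:template} provides a formula for each template.

Let $h$ be a conjugator. By Proposition~\ref{prop:periodic}, we may alter $h$ on $A$ so that its restriction to $A$ lies in~$\Theta$. Applying Lemma~\ref{lem:rigid} to $f_{\gamma_j}$ and $a_j$ gives an integer $n_j$ and a permitted word $v_j$ such that $h=g_{\gamma_j}^{n_j}\lambda_j$ on~$[a_j]$. Since $f_{\delta_j}(U_j)\subseteq[a_j]$, on $U_j$ we have
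\[
h=g_{\delta_j}^{-1}\,h\,f_{\delta_j}=g_{\delta_j}^{-1}\,g_{\gamma_j}^{n_j}\,\lambda_j\,f_{\delta_j}=t_j^{n_j}c_j.
\]
Thus $h=h_n$ for one of our templates.
\end{proof}

\section{Structure of Centralizers}\label{sec:centralizers}

We now specialize to $\mathbf{g}=\mathbf{f}$, so that the conjugators are the elements of $C_G(H)$, and $t_j=f_{\beta_j}$. Consider the following two subsets of $C_G(H)$:
\begin{enumerate}
\item The subgroup $K$ of elements that are the identity on~$B$.\smallskip
\item The set $L$ of elements that are the identity on~$A$ and agree with a power of $t_j$ on~$U_j$, for each $1\leq j\leq m$.
\end{enumerate}

\begin{proposition}\label{prop:lattice}
The set $L$ is a free abelian group of rank at most~$m$, and $K\times L$ has finite index in $C_G(H)$. One can compute generators for~$L$, and a finite subset of $C_G(H)$ meeting every left coset of $K\times L$.
\end{proposition}

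\begin{proof}
The sets $t_j^\ell(U_j)$ shrink to a point as $\ell\to\infty$, so distinct powers of $t_j$ have distinct restrictions to~$U_j$. Each $z\in L$ therefore has a well-defined exponent vector $n\in\Zb^m$, which determines~$z$. Suppose $z,z'\in L$ have exponent vectors $n$ and~$n'$. Since $z$ commutes with~$t_j$, on $U_j$ we have
\[
zz'=z\,t_j^{n_j'}=t_j^{n_j'}z=t_j^{n_j+n_j'}
\qquad\text{and}\qquad
z^{-1}=t_j^{-n_j}z^{-1}t_j^{n_j}=t_j^{-n_j}.
\]
Hence $L$ is a group, and it embeds in~$\Zb^m$.

The image is the set of solutions of the template in which every $c_j$ is an inclusion, so Proposition~\ref{prop:template} gives a Presburger formula for it. Given a finite subset of the image, the assertion that it generates the image is a Presburger sentence. We can therefore find generators by enumeration.

The groups $K$ and $L$ have disjoint supports, so they generate a direct product. For each template in Theorem~\ref{thm:main} that has a solution, choose one and record the corresponding element of $C_G(H)$. Let $z\in C_G(H)$. Then $z$ agrees on $B$ with $h_n$ for a solution $n$ of one of the templates, so $z\in h_nK$. Let $h_{n'}$ be the element recorded for this template. It agrees with $h_n$ on~$A$, while on $U_j$ we have
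\[
h_n=t_j^{n_j-n_j'}h_{n'}=h_{n'}\,t_j^{n_j-n_j'}.
\]
Thus $h_{n'}^{-1}h_n\in L$, and $z\in h_{n'}(K\times L)$.
\end{proof}

The group $K$ depends only on the action of a finite group, and for Thompson's groups it has the following description, which is essentially contained in~\cite{KM,Mat,Bleak,MN}. Here $\Map(\Cs,S)$ denotes the group of locally constant maps from $\Cs$ to a finite group~$S$, and $\Aut(X)$ denotes the group of automorphisms of a $\Gamma$-set~$X$.

\begin{proposition}\label{prop:K}
Let $G$ be $F$, $T$, or $V$.
\begin{enumerate}
\item If $G=V$, then $K$ is the direct product of the groups $\Map(\Cs,\Aut(X))\rtimes V$, where $X$ ranges over the isomorphism types of orbits in~$P$.\smallskip
\item If $G=F$, or if $G=T$ and $B\neq\emptyset$, then $K$ is a direct product of copies of~$F$, one for each orbit of arcs of~$A$.\smallskip
\item If $G=T$ and $B=\emptyset$, then $K$ is a central extension of $T$ by the finite cyclic group~$H$.
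\end{enumerate}
In each case a finite generating set for $K$ can be computed.
\end{proposition}

\begin{proof}
For (1), every nonempty space $\Cs_s$ admits a Thompson-like bijection to~$\Cs$. So Case~1 of Proposition~\ref{prop:periodic} explicitly identifies $A$ with the disjoint union of the spaces $X\times\Cs$. Elements of $K$ preserve each of these, since they preserve the isomorphism type of the orbit of a point. The equivariant Thompson-like bijections of $X\times\Cs$ are exactly the maps
\[
(x,\omega)\mapsto\bigl(\alpha(\omega)(x),\,v(\omega)\bigr),\qquad \alpha\in\Map(\Cs,\Aut(X)),\quad v\in V.
\]
Because $V$ is transitive on proper cones, this group is generated by $V$ together with the finitely many maps $\alpha$ that are constant on $[0]$ and trivial on~$[1]$.

For (2), an element of $K$ preserves each arc of~$A$. It is determined by its restrictions to a set of orbit representatives. These can be arbitrary order-preserving Thompson-like bijections, since the stabilizer of an arc acts trivially on it. Such bijections of an arc form an explicit copy of~$F$.

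For (3), view $T$ as acting on the circle obtained by identifying each $x$ with~$x^+$. By Case~3 of Proposition~\ref{prop:periodic}, the group $H$ acts freely, with a fundamental domain made of $p$ consecutive cones of~$P$. An order-preserving Thompson-like bijection from this domain to $\Cs$ induces a covering map from the circle to itself with deck group~$H$. Every element of $K$ descends to an element of~$T$. Conversely, every element of $T$ has exactly $|H|$ lifts, all of which lie in $T$ and commute with~$H$. Thus $K/H\cong T$, and $K$ is generated by $H$ and lifts of the generators of~$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centralizers}]
Propositions~\ref{prop:lattice} and~\ref{prop:K} provide generators for $K$ and $L$ and a finite set meeting every left coset of $K\times L$. Together these generate $C_G(H)$.

Type $F_\infty$ passes to extensions and to finite-index overgroups, so it remains to see that $K$ has type~$F_\infty$. In cases (2) and (3) of Proposition~\ref{prop:K}, this holds because $F$ and $T$ have type~$F_\infty$~\cite{Brown}. In case (1), either $A$ is empty and $K$ is trivial, or $K$ is the centralizer of the finite group $H|_A$ in $V(A)\cong V$. Centralizers of finite subgroups of $V$ have type $F_\infty$ by a theorem of Mart\'inez-P\'erez, Matucci and Nucinkis~\cite{MMN}.
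\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR} N.~Barker, A.~J. Duncan, and D.~M. Robertson, \emph{The power conjugacy problem in Higman--Thompson groups}, Internat. J. Algebra Comput. \textbf{26} (2016), no.~2.

\bibitem{BM} J.~Belk and F.~Matucci, \emph{Conjugacy and dynamics in Thompson's groups}, Geom. Dedicata \textbf{169} (2014), 239--261.

\bibitem{Bleak} C.~Bleak, H.~Bowman, A.~Gordon, G.~Graham, J.~Hughes, F.~Matucci, and J.~Sapir, \emph{Centralizers in R.~Thompson's group $V_n$}, Groups Geom. Dyn. \textbf{7} (2013), 821--865.

\bibitem{BH} M.~R. Bridson and J.~Howie, \emph{Conjugacy of finite subsets in hyperbolic groups}, Internat. J. Algebra Comput. \textbf{15} (2005), 725--756.

\bibitem{Brin} M.~G. Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata \textbf{108} (2004), 163--192.

\bibitem{Brown} K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

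\bibitem{CFP} J.~W. Cannon, W.~J. Floyd, and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem{GoS} G.~Golan and M.~Sapir, \emph{On subgroups of R.~Thompson's group $F$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8857--8878.

\bibitem{GS} V.~Guba and M.~Sapir, \emph{Diagram groups}, Mem. Amer. Math. Soc. \textbf{130} (1997), no.~620.

\bibitem{Hig} G.~Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, 1974.

\bibitem{HM} S.~Hurtado and E.~Militon, \emph{Distortion and Tits alternative in smooth mapping class groups}, arXiv:1506.02877.

\bibitem{KM} M.~Kassabov and F.~Matucci, \emph{The simultaneous conjugacy problem in groups of piecewise linear functions}, Groups Geom. Dyn. \textbf{6} (2012), 279--315.

\bibitem{KLZ} D.~K\"onig, M.~Lohrey, and G.~Zetzsche, \emph{Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups}, Algebra and Computer Science, Contemp. Math. 677, Amer. Math. Soc., 2016; arXiv:1507.05145.

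\bibitem{LS} J.~Lehnert and P.~Schweitzer, \emph{The co-word problem for the Higman--Thompson group is context-free}, Bull. Lond. Math. Soc. \textbf{39} (2007), 235--241.

\bibitem{MMN} C.~Mart\'inez-P\'erez, F.~Matucci, and B.~E.~A. Nucinkis, \emph{Cohomological finiteness conditions and centralisers in generalisations of Thompson's group $V$}, Forum Math. \textbf{28} (2016); arXiv:1309.7858.

\bibitem{MN} C.~Mart\'inez-P\'erez and B.~E.~A. Nucinkis, \emph{Bredon cohomological finiteness conditions for generalisations of Thompson groups}, Groups Geom. Dyn. \textbf{7} (2013), 931--959.

\bibitem{Mat} F.~Matucci, \emph{Algorithms and classification in groups of piecewise-linear homeomorphisms}, Ph.D. thesis, Cornell University, 2008; arXiv:0807.2871.

\bibitem{Matui} H.~Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. \textbf{705} (2015), 35--84.

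\bibitem{MM} E.~W. Mayr and A.~R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

\bibitem{Par} R.~J. Parikh, \emph{On context-free languages}, J. Assoc. Comput. Mach. \textbf{13} (1966), 570--581.

\bibitem{Rob} D.~M. Robertson, \emph{Conjugacy and centralisers in Thompson's group $T$}, Ph.D. thesis, Newcastle University, 2019.

\bibitem{Salo} V.~Salo, \emph{Conjugacy problems in higher-dimensional Thompson groups}, arXiv:2610.11124.

\bibitem{Tar} M.~Tarocchi, \emph{Conjugacy and period in symmetric diagram groups}, arXiv:2610.05255.

\end{thebibliography}

\end{document}
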